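# Local solubility above finitely generated subgroups of tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat Serre's problem on the scarcity of soluble fibres for a family of varieties over $\mathbb G_m^n$, when the parameter runs through a group like $a_1^{\mathbb Z}\times\dots\times a_n^{\mathbb Z}$ or the group of $S$-unit points. The relevant sieve takes place modulo $p^2$, and in such a group it meets the problem of Wieferich primes. We avoid this problem by proving that a curve in $\mathbb G_m^2$ which is not a coset contains, modulo $p^2$, only $O(p^{2/3})$ points of order dividing $p-1$ (Thm. 2.1). Using the Riemann hypothesis for Dedekind zeta functions, we deduce that almost no fibre is everywhere locally soluble, if the family degenerates suitably along a divisor which is not a coset (Thm. 1). Without that hypothesis, for groups of large rank, we find cosets of finite index with no soluble fibre (Thm. 2). We also obtain an exponential Davenport–Lewis–Schinzel theorem (Thm. 3) and a result on simple prime factors (Thm. 4).

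## §1. Introduction

The subject of this paper is Serre's problem of how many varieties in a family have a rational point, in a situation where the parameters form a finitely generated group.

Let $k$ be a number field and let $T=\mathbb G_m^n$, $n\ge2$, with coordinates $t=(t_1,\dots,t_n)$. A *family* will be a proper surjective morphism $\pi:X\to T$ over $k$, with $X$ smooth and integral and with geometrically integral generic fibre. We write $X_\gamma=\pi^{-1}(\gamma)$.

When the base is a projective space, Serre [Se] showed that in a conic bundle with a ramified Brauer class almost no fibre has a rational point. Loughran and Smeets [LS] extended this to arbitrary families with a suitably degenerate fibre in codimension one. Toric bases, with all rational points counted by height, are studied in [Lo] and [MSSW]. The possibility of an extension to other bases is discussed in [Br].

Much less is known when the points of the base form a finitely generated group. For elliptic curves, versions of the problem were raised by Poonen and by Browning (see [BLRN, §1.4]), and there are results under additional assumptions in [BN] and [BLRN]. Here we consider the integral points of a torus. For *finite* covers of $T$ one has the irreducibility theorem of Zannier [Z], and a density version under the Riemann hypothesis in [BGM]. For the families above we know of no general result.

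The obstacle is the one singled out in [BLRN, §1.3]. For finite covers it suffices to work modulo $\mathfrak p$. In our case, one proves that $X_\gamma(k_{\mathfrak p})$ is empty by making $\gamma$ meet a divisor $F=0$ transversally, that is, with $v_{\mathfrak p}(F(\gamma))=1$. In projective space this is arranged by moving $\gamma$ modulo $\mathfrak p^2$. In a finitely generated group no such motion is possible if $\mathfrak p$ is a Wieferich prime for the generators, and one does not know how to exclude this in general.

Our argument needs no information on Wieferich primes. It has two parts.

*(A) We bound the number of torsion points which lie on a curve modulo $p^2$.*

*(B) We sieve modulo $\mathfrak p$ only, with a prescribed Frobenius at the point of intersection.*

Whether or not $\mathfrak p$ is a Wieferich prime, the image of our group modulo $\mathfrak p^2$ is a union of cosets of a large group of torsion points. So (A) shows that nearly all the intersections supplied by (B) are transversal.

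Throughout, $\Gamma\subset T(k)$ is a finitely generated group of rank $r$, and $\Gamma_i\subset k^*$ is its intersection with the $i$-th factor of $T$. **We assume that every $\Gamma_i$ is infinite**, and we let $\rho\ge1$ be the least of their ranks. The main cases are $\Gamma=a_1^{\mathbb Z}\times\dots\times a_n^{\mathbb Z}$, where $\rho=1$, and $\Gamma=(\mathcal O_S^*)^n$, where $\rho=|S|-1$. We fix an isomorphism $\Gamma\cong\Gamma_{\rm tors}\times\mathbb Z^r$ and put $\Gamma(N)=\Gamma_{\rm tors}\times[-N,N]^r$.

A prime divisor of $T$ is called *binomial* if its geometric components are translates of subtori. Following [LSS], a scheme over a field $E$ of characteristic zero is *pseudo-split* if each element of ${\rm Gal}(\bar E/E)$ fixes some geometric irreducible component of multiplicity one. Finally, $\iota_{\gamma,m}:T\to T$ is the map $t\mapsto\gamma t^m$.

**Definition.** The family $\pi$ satisfies condition (NS) ('non-split') if, for all $\gamma\in\Gamma$ and $m\ge1$, its pull-back by $\iota_{\gamma,m}$ has a fibre which is not pseudo-split above the generic point of some non-binomial prime divisor.

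**Remarks.** (i) It is not enough to ask this for $m=1$. The conic $x^2+y^2=(t_1+(t_2+1)^2)z^2$ degenerates in the required way along $t_1+(t_2+1)^2=0$, but it has a rational point whenever $t_1$ is a square.

(ii) The proofs use (NS) only for one value of $m$, depending on $\pi$, and for $\gamma$ in a set of representatives of $\Gamma/\Gamma^m$ (see Proposition 5.2).

By ERH we mean the Riemann hypothesis for Dedekind zeta functions. Proofs of ERH have very recently been announced (see for instance [E]), and if they are granted then all our results are unconditional. Since we have not checked those proofs, we keep ERH as an explicit hypothesis. It enters only through Proposition 3.3(i).

**Theorem 1.** *Assume ERH, and let $\pi$ satisfy (NS). There is $c>0$ such that, for all $\gamma\in\Gamma(N)$ with $O(N^r/\log\log N)$ exceptions, $X_\gamma(k_{\mathfrak p})=\emptyset$ for at least $c\log\log N$ primes $\mathfrak p$. In particular, the $\gamma\in\Gamma$ for which $X_\gamma$ is everywhere locally soluble have density zero.*

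For large rank we have the following statement, which does not depend on ERH.

**Theorem 2.** *Let $\rho\ge2n+2$, and let $\pi$ satisfy (NS). Then every coset of finite index in $\Gamma$ contains a coset $C$ of finite index such that, for some prime $\mathfrak p$, we have $X_\gamma(k_{\mathfrak p})=\emptyset$ for all $\gamma\in C$.*

In Serre's original setting of Brauer classes, the conclusion becomes a dichotomy. The value $b(\gamma)\in{\rm Br}\,k$ is considered only at points outside the ramification locus of $b$.

**Theorem 3.** *Let $b\in{\rm Br}\,k(T)$ be unramified along all binomial divisors. There is $m\ge1$ with the following property. For each $\gamma_0\in\Gamma$, either $b(\gamma_0t^m)=0$ in ${\rm Br}\,k(T)$, or else:*

*(i) under ERH, $b(\gamma)=0$ for only $O(N^r/\log\log N)$ elements $\gamma\in\Gamma(N)\cap\gamma_0\Gamma^m$;*

*(ii) if $\rho\ge2n+2$, then $b(\gamma)\ne0$ for a Zariski-dense set of $\gamma\in\gamma_0\Gamma^m$.*

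Taking for $b$ a cyclic algebra gives a **version for norms**: *Let $L/k$ be cyclic, and let $F\in k[t]$ be nonzero and vanish on no binomial divisor. If $\rho\ge 2n+2$ and $F(\gamma)$ is a norm from $L$ for all $\gamma\in\Gamma$, then $F(t^m)$ is a norm from $L(t)$ for some $m$. Under ERH, for any $\rho$, if $F(\gamma)$ is a norm on a set of positive upper density, then some $F(\gamma_0t^m)$ is a norm from $L(t)$.* For values of polynomials at integers, this is the theorem of Davenport, Lewis and Schinzel [DLS].

The same method produces prime factors of multiplicity one.

**Theorem 4.** *Assume ERH. Let $F\in k[t]$ vanish to order exactly one along some non-binomial prime divisor. There is $c>0$ such that, for all $\gamma\in\Gamma(N)$ with $O(N^r/\log\log N)$ exceptions, $v_{\mathfrak p}(F(\gamma))=1$ for at least $c\log\log N$ primes $\mathfrak p$.*

Part (A) is carried out in §2. In §3 we collect what is needed on pull-backs, character sums and multiplicative orders. In §4 we combine (A) and (B) into a Chebotarev theorem for the simple prime divisors of $F(\gamma)$. Theorems 1–4 are deduced from it in §5.

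**Further remarks and examples.** A polynomial $c_0+c_1t_1^m+\dots+c_nt_n^m$ with at least three nonzero coefficients is absolutely irreducible, and so is not a norm from $\mathbb Q(i)(t)$. Hence, under ERH, only $O(N^2/\log\log N)$ of the pairs $0\le a,b\le N$ make $2^a+3^b+1$ a sum of two squares or a powerful number. Likewise, for fixed $s\ge3$, almost none of the integers with exactly $s$ nonzero digits in a given base is a sum of two squares or is powerful.

There are three limits to these results.

- Binomial divisors are excluded. For $F=t_1-1$ and $\Gamma=(a^{\mathbb Z})^n$, the conclusion of Theorem 4 would give infinitely many non-Wieferich primes to base $a$. To our knowledge, for general $a$ this is known only under the $abc$ conjecture [Si].
- We do not treat cyclic groups $\Gamma$, that is, linear recurrences in one index.
- The saving in Theorem 1 is smaller than the power of a logarithm obtained in [Se] and [LS].

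## §2. Torsion points modulo $p^2$ on a plane curve

We call a polynomial in two variables over a field *admissible* if, over the algebraic closure, it is nonconstant and squarefree, and none of its irreducible factors has its set of exponents contained in a line.

**Theorem 2.1.** *Let $f\in\mathbb Z_p[x,y]$ have degree at most $\delta$ and admissible reduction modulo $p$. Then there are at most $c(\delta)p^{2/3}$ pairs $(\xi,\eta)$ of $(p-1)$-th roots of unity in $\mathbb Z_p$ with $f(\xi,\eta)\equiv0\pmod{p^2}$.*

The example $f=x-y$ shows that some hypothesis is needed. For the line $x+y=1$ the theorem is the bound of Mit'kin [Mi] and Heath-Brown [HB] for the zeros of the truncated logarithm, and like them we use Stepanov's method. The polynomial $\Phi$ below is the $p$-derivation of $f$, as in Buium's work on torsion points [Bu]. The main point for a general curve is Lemma 1.

*Proof.* Implied constants depend only on $\delta$, and we may suppose that $p$ is large. Put $\kappa=\overline{\mathbb F}_p$. Let $f_0$ be an irreducible factor over $\kappa$ of the reduction $\bar f$, and let $K$ be the function field of the curve $C:f_0=0$. It suffices to count the pairs which reduce to a point of $C$.

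The function $x$ is nonconstant on $C$ and $[K:\kappa(x)]\le\delta<p$. So $\partial=x\,d/dx$ is a derivation of $K$, and $x$ has degree $p$ over $K^p$. In $K$ put
$$u=x\bar f_x,\qquad v=y\bar f_y,\qquad g=\frac{\partial y}{y}=-\frac uv .$$
Here $v\ne0$, because $\bar f$ is squarefree and $f_0$ involves $y$.

*The function $g$ is not constant.* Otherwise the polynomial $x(f_0)_x+gy(f_0)_y$, which vanishes on $C$, would be a constant multiple of $f_0$. Then $i+gj$ would take the same value in $\kappa$ for all exponents $(i,j)$ of $f_0$. But two of the differences of these exponents have a nonzero determinant, of absolute value at most $\delta^2<p$. This is a contradiction.

Now set
$$\Phi=\frac{f(x^p,y^p)-f(x,y)^p}{p}\in\mathbb Z_p[x,y].$$
If $(\xi,\eta)$ is one of our pairs, then $\xi^p=\xi$ and $\eta^p=\eta$, so $\Phi(\xi,\eta)\equiv0\pmod p$. Differentiating $\Phi$ and reducing, we find $x\bar\Phi_x=u^p$ and $y\bar\Phi_y=v^p$ on $C$. Hence $\partial\bar\Phi=u^p+gv^p$. The function $\psi=\bar\Phi/v^p\in K$ therefore has degree $O(p)$ and satisfies
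$$\partial\psi=g-g^p,\qquad \partial^i\psi=\partial^{i-1}g\quad(i\ge2).\tag{2.1}$$

Let $\mathcal Z$ be the set of points of $C$ in $(\mathbb F_p^*)^2$ at which $v\ne0$ and $\psi=0$. Since $v$ has $O(1)$ zeros, we have to prove $|\mathcal Z|\ll p^{2/3}$. At a point $z\in\mathcal Z$ the curve is smooth, with local parameter $x-x(z)$, and $g(z)\in\mathbb F_p$. Thus
$$\psi(z)=\partial\psi(z)=0,\qquad x(z)^p=x(z).\tag{2.2}$$

**Lemma 1.** *There is $\varepsilon=\varepsilon(\delta)\in(0,1)$ such that, if $A,B$ are positive integers with $AB\le\varepsilon p$, then the functions $x^a\psi^c$, for $0\le a<A$ and $0\le c<B$, are linearly independent over $K^p$.*

*Proof of Lemma 1.* Suppose that $P(x,\psi)=0$, with $P\in K^p[X,Y]$ nonzero, $\deg_XP<A$ and $\deg_YP<B$. We may take $P$ irreducible. Since $x$ has degree $p$ over $K^p$, we have $0<\deg_YP<p$.

Put $\lambda=g^p\in K^p$. Applying $\partial$ to the relation and using (2.1), we get
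$$\lambda P_Y-XP_X=gP_Y\qquad\text{at }(X,Y)=(x,\psi).$$
Let $\mu(X,Z)=\sum_{i=0}^s\mu_i(X)Z^i\in\kappa[X,Z]$ be the irreducible polynomial with $\mu(x,g)=0$. Its degrees are $O(1)$, and $s=\deg_Z\mu\ge1$. The polynomial
$$Q=\sum_{i=0}^s\mu_i(X)\,(\lambda P_Y-XP_X)^i\,P_Y^{\,s-i}\in K^p[X,Y]$$
vanishes at $(x,\psi)$, and $\deg_XQ\ll A$, $\deg_YQ\ll B$.

If $P$ did not divide $Q$, their resultant with respect to $Y$ would be a nonzero polynomial over $K^p$, of degree $O(AB)$, vanishing at $x$. For small $\varepsilon$ this degree is less than $p$, which is impossible. Hence $P$ divides $Q$.

Let $M$ be the fraction field of $K^p[X,Y]/(P)$. It is a separable extension of $K^p(X)$ of degree less than $p$, so it carries the $K^p$-linear derivation $\partial'=X\,d/dX$. In $M$ we have $P_Y\ne0$ and $\partial'Y=-XP_X/P_Y$. Since $Q=0$ in $M$, the element $Z=\lambda+\partial'Y$ satisfies $\mu(X,Z)=0$. As $\mu$ is absolutely irreducible, $M_0=K^p(X,Z)$ is the function field of the curve $\mu=0$ with constants extended from $\kappa$ to $K^p$. Taking the trace from $M$ to $M_0$, we obtain
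$$\partial'({\rm Tr}\,Y)=[M:M_0]\,(Z-\lambda).$$
The degree $[M:M_0]$ is prime to $p$. So the differential $(Z-\lambda)\,dX/X$ of $M_0/K^p$ is exact, and all its residues vanish.

Take a place of the curve $\mu=0$ over $\kappa$ at which $X$ has a zero, of order $\nu$ say. Then $1\le\nu\le\delta<p$. The residue of $Z\,dX/X$ at this place lies in $\kappa$, and it must equal $\lambda\nu$. Hence $\lambda\in\kappa$ and $g$ is constant, a contradiction. $\square$

*End of the proof of Theorem 2.1.* On the smooth projective model of $C$, let
$$E=(x)_\infty+(g)_\infty+2\,(dx/x)_0,\qquad e=\deg E .$$
Then $1\le e\ll1$ and $x,g\in\mathcal L(E)$. From $\partial h=dh/(dx/x)$ we see that $\partial$ maps $\mathcal L(iE)$ into $\mathcal L((i+1)E)$. By (2.1), $\partial^i\psi\in\mathcal L(iE)$ for $i\ge2$.

Take $B=\lfloor(\varepsilon p)^{1/3}\rfloor$ and $A=\lfloor B^2/(5e)\rfloor$. Then $B\le A<p$ and $AB\le\varepsilon p$. Consider
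$$\Psi=\sum_{0\le a<A}\ \sum_{0\le b,c<B}\lambda_{abc}\,x^{a+pb}\psi^c,\qquad\lambda_{abc}\in\kappa .$$
We have $\partial^j(x^{a+pb}\psi^c)=x^{a+pb}(a+\partial)^j\psi^c$. Moreover, $(a+\partial)^j\psi^c$ is a linear combination of products $\partial^{i_1}\psi\cdots\partial^{i_c}\psi$ with $i_1+\dots+i_c\le j$.

In the resulting expression for $\partial^j\Psi$, delete the products containing a factor $\psi$ or $\partial\psi$, and replace $x^{a+pb}$ by $x^{a+b}$. This gives a function $R_j$, linear in the $\lambda_{abc}$, which by (2.2) agrees with $\partial^j\Psi$ on $\mathcal Z$. For $j<A$ it lies in $\mathcal L(3AE)$, a space of dimension at most $4eA$.

The requirement $R_0=\dots=R_{A-1}=0$ thus imposes at most $4eA^2<AB^2$ linear conditions, and has a nonzero solution $(\lambda_{abc})$. By Lemma 1, applied with the coefficients $\sum_b\lambda_{abc}x^{pb}\in K^p$, the corresponding $\Psi$ is not zero.

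Since $A<p$, this function vanishes to order at least $A$ at each point of $\mathcal Z$. Its polar divisor is at most $(A+pB)E+B(\psi)_\infty$, which has degree $O(pB)$. Therefore $|\mathcal Z|\ll pB/A\ll p^{2/3}$. $\square$

## §3. Pull-backs and reduction modulo primes

Let $Y$ be an irreducible variety over $\bar k$ with a morphism to $T$, so that the $t_i$ are functions on $Y$. We say that $Y$ satisfies (PB) if, for every prime $\ell$ and every $\lambda\in\mathbb Z^n\setminus\ell\mathbb Z^n$, the monomial $t^\lambda$ is not an $\ell$-th power in $\bar k(Y)$. By Kummer theory, this means that the pull-backs of $Y$ by the maps $t\mapsto t^m$ are irreducible. The condition, and the device of securing it by one pull-back, are taken from [Z], where $Y$ is a cover of $T$.

**Proposition 3.1.** *Suppose that the image of $Y$ is not contained in a translate of a proper subtorus. Then there is $m(Y)\ge1$ such that, for every multiple $m$ of $m(Y)$ and every $\gamma\in T(\bar k)$, each component of the pull-back of $Y$ by $\iota_{\gamma,m}$ satisfies (PB).*

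*Proof.* Put $\Omega=\bar k(Y)$. The group $\Omega^*/\bar k^*$ embeds in the group of divisors of a normal projective model, so it is free abelian. The $t_i$ generate a subgroup $\Lambda$ of rank $n$. Let $m(Y)$ be the index of $\Lambda$ in its saturation.

A component of the pull-back has function field $\Omega'=\Omega(s_1,\dots,s_n)$, with $s_i^m=t_i/\gamma_i$. Suppose that $s^\lambda$ is an $\ell$-th power in $\Omega'$. Then $t^\lambda$ is an $\ell m$-th power in $\Omega'$. This field is generated over $\Omega$ by $\ell m$-th roots of the $t_i^\ell$. So Kummer theory gives $t^{\lambda-\ell\nu}=w^{\ell m}$, with $\nu\in\mathbb Z^n$ and $w\in\Omega^*$.

The class of $w$ lies in the saturation of $\Lambda$, so the class of $w^m$ lies in $\Lambda$. Hence $\lambda\in\ell\mathbb Z^n$. $\square$

**Proposition 3.2.** *Let $Y$ be a smooth, affine, geometrically integral variety of dimension $n-1$ over a number field $k'$, with a morphism $\varphi:Y\to T_{k'}$ for which (PB) holds. For all but finitely many primes of $k'$ with residue field a prime field $\mathbb F_p$, and for every character $\chi$ of $T(\mathbb F_p)$,*
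$$\sum_{y\in Y(\mathbb F_p)}\chi(\varphi(y))=\begin{cases}p^{n-1}+O(p^{n-3/2})&\text{if }\chi=1,\\ O(p^{n-3/2})&\text{if }\chi\ne1,\end{cases}$$
*with constants independent of $p$ and $\chi$.*

*Proof.* We first check that (PB) survives reduction, for all $\ell$ at once. The divisors of the $t_i$ on a normal projective model of $Y_{\bar k}$ are linearly independent. So there are prime divisors $Z_1,\dots,Z_n$ with $\Delta=\det({\rm ord}_{Z_j}t_i)\ne0$. These orders are preserved by reduction at almost all primes. At such a prime, if $\lambda\notin\ell\mathbb Z^n$ and $t^\lambda$ is an $\ell$-th power in $\overline{\mathbb F}_p(Y)$, then $\ell$ divides $\Delta$.

This leaves finitely many pairs $(\ell,\lambda\bmod\ell)$. For each of them the cover $w^\ell=t^\lambda$ of $Y$ is geometrically irreducible, and it remains so at almost all primes.

Now let $\chi\ne1$. Some power of $\chi$ has prime order, and by the above its Kummer sheaf is geometrically nontrivial on the reduction of $Y$. So the Kummer sheaf $\varphi^*\mathcal L_\chi$ is geometrically nontrivial as well, and its $H_c^{2n-2}$ vanishes.

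By Deligne [De], the eigenvalues of Frobenius on $H_c^i$ have absolute value at most $p^{i/2}$. By Katz [Ka, Thm. 12], $\sum_i\dim H^i_c$ is bounded in terms of the numbers of variables and equations, and the degrees, in a presentation of $Y$ and $\varphi$. The trace formula gives the estimate. The case $\chi=1$ is the Lang–Weil bound. $\square$

Let $\mathfrak p$ be a prime of $k$ with residue field $\mathbb F_p$, at which the coordinates of all elements of $\Gamma$ are units. We write $H\subset T(\mathbb F_p)$ and $H_i\subset\mathbb F_p^*$ for the reductions of $\Gamma$ and $\Gamma_i$, and we put
$$I=I_{\mathfrak p}=\max_i\,[\mathbb F_p^*:H_i].$$
Since $H\supset H_1\times\dots\times H_n$, we have $[T(\mathbb F_p):H]\le I^n$. The next statement is proved by the familiar arguments of Hooley [Ho] and Matthews [Ma].

**Proposition 3.3.** *(i) Assume ERH. For each $\epsilon>0$ there is $I_0$ such that, for large $x$, at most $\epsilon x/\log x$ of these primes have $p\le x$ and $I_{\mathfrak p}>I_0$.*

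*(ii) If $1/(\rho+1)<\theta<1$, then $o(x/\log x)$ of these primes have $p\le x$ and $I_{\mathfrak p}>p^\theta$.*

*Proof.* Take $s$ multiplicatively independent elements of $k^*$, and suppose that modulo $\mathfrak p$ they generate a group of order at most $R$. By the box principle, $\mathfrak p$ divides $w-1$ for some nontrivial product $w$ of their powers with exponents at most $R^{1/s}$ in absolute value. There are $O(R)$ such $w$, and each $w-1$ has $O(R^{1/s})$ prime divisors. So there are $O(R^{1+1/s})$ such primes $\mathfrak p$. With $s=\rho$ and $R=x^{1-\theta}$, this proves (ii).

For (i), choose $a\in\Gamma_i$ of infinite order. If the index of $a$ modulo $\mathfrak p$ exceeds $q_0!$, it is divisible by a prime power $q>q_0$. Then $p\equiv1\pmod q$, and $\mathfrak p$ splits completely in $k_q=k(\zeta_q,a^{1/q})$. By Kummer theory $[k_q:k]\gg q^2$, and the logarithm of the discriminant of $k_q$ is $O([k_q:k]\log q)$.

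By the prime ideal theorem for $k_q$ under ERH [LO], the number of such $\mathfrak p$ with $p\le x$ is
$$O\!\left(\frac{x}{q^2\log x}+\sqrt x\,\log (qx)\right).$$
We distinguish three ranges.

- The $q$ with $q_0<q\le\sqrt x/\log^3x$ contribute $O(x/(q_0\log x)+x/\log^2x)$, by this bound.
- The $q$ with $\sqrt x/\log^3x<q\le\sqrt x\log x$ contribute $O(x\log\log x/\log^2x)$, by the Brun–Titchmarsh inequality and Mertens' theorem.
- If $q>\sqrt x\log x$, then $a$ has order at most $\sqrt x/\log x$. The first paragraph, with $s=1$, gives $O(x/\log^2x)$ primes.

It remains to take $q_0$ large. $\square$

## §4. A Chebotarev theorem for simple prime divisors

In this section $F\in k[t]$ is irreducible and defines a non-binomial prime divisor $D$ of $T$. We are also given a smooth affine dense open set $D^\circ\subset D$, a connected finite étale Galois cover $D'\to D^\circ$ with group $G$, and an element $\sigma\in G$. We fix models of these over $\mathcal O_S$, where $S$ is any sufficiently large finite set of places, with $\Gamma\subset T(\mathcal O_S)$.

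We say that $\mathfrak p\notin S$ is a *$\sigma$-prime* of $\gamma\in\Gamma$ if:

- $v_{\mathfrak p}(F(\gamma))=1$;
- the reduction of $\gamma$ lies in $D^\circ$;
- a Frobenius element of this reduced point generates a conjugate of $\langle\sigma\rangle$.

This depends only on $\gamma$ modulo $\mathfrak p^2$.

**Theorem 4.1.** *Suppose that the geometric components of $D'$ satisfy (PB).*

*(i) Under ERH, there is $c>0$ such that all $\gamma\in\Gamma(N)$, with $O(N^r/\log\log N)$ exceptions, have at least $c\log\log N$ $\sigma$-primes.*

*(ii) If $\rho\ge2n+2$, every coset of finite index in $\Gamma$ contains a coset of finite index whose elements have a common $\sigma$-prime.*

*Proof.* We first dispose of the condition on Frobenius, by the usual field crossing argument (see [FJ]). Let $s$ be the order of $\sigma$. Choose a cyclic extension $k_1/k$ of degree $s$, linearly disjoint from $k(D')$. For instance, take it inside $k(\zeta_\ell)$, for a large prime $\ell\equiv1\pmod s$. Let $\tau$ generate its Galois group, and put
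$$D''=D'\times_kk_1,\qquad Y=D''/\langle(\sigma,\tau)\rangle .$$
Let $k'$ be the algebraic closure of $k$ in $k(Y)$, and let $\varphi:Y\to D^\circ\subset T$ be the natural map.

Then $Y$ is smooth, affine and geometrically integral over $k'$. The group $\langle(\sigma,\tau)\rangle$ acts faithfully on $k_1$. Hence $k'k_1/k'$ is cyclic of degree $s$, and $D''=Y\times_{k'}k'k_1$. In particular $Y_{\bar k}$ is a geometric component of $D'$, and satisfies (PB).

By Chebotarev's theorem, a positive proportion of the primes of $k'$ are inert in $k'k_1$. Among them we keep those which are unramified and of degree one over $\mathbb Q$, and at most one above each rational prime. We obtain a set $\mathcal P$ of rational primes of positive lower density, from which we shall freely remove finitely many. Each $p\in\mathcal P$ comes with an embedding $k'\subset\mathbb Q_p$, and so with a prime $\mathfrak p$ of $k$ such that $k_{\mathfrak p}=\mathbb Q_p$.

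For $p\in\mathcal P$ and $y\in Y(\mathbb F_p)$, the Frobenius of $y$ in $D''\to Y$ generates $\langle(\sigma,\tau)\rangle$. So a Frobenius of $\varphi(y)$ in $D'\to D^\circ$ generates $\langle\sigma\rangle$. Define
$$f_p(\gamma)=\#\{y\in Y(\mathbb F_p):\ \varphi(y)=\gamma\bmod\mathfrak p\}.$$
These functions are uniformly bounded, and we have shown:
$$\text{if } f_p(\gamma)>0\text{ and }F(\gamma)\not\equiv0\ ({\rm mod}\ \mathfrak p^2),\text{ then }\mathfrak p\text{ is a }\sigma\text{-prime of }\gamma.\tag{4.1}$$

For a function on $\Gamma$ which factors through a finite quotient, $\mathbb E$ denotes its mean on that quotient. Proportions are understood in the same sense.

We shall cut $D$ into curves. An absolutely irreducible polynomial whose exponents lie on a line has at most two terms. Since $D$ is not binomial, the Newton polytope of $F$ therefore has dimension at least two. We number the variables so that its projection to the first two coordinates has dimension two.

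**Lemma 2.** *For large $p\in\mathcal P$ the following hold.*

*(a) The proportion of $\gamma\in\Gamma$ with $F(\gamma)\equiv0\pmod{\mathfrak p^2}$ is $O(I^2p^{-4/3}+I^np^{-2})$.*

*(b) For every subgroup $U$ of $(\mathbb F_p^*)^2\times\{1\}^{n-2}$, the number of pairs $(x,u)\in T(\mathbb F_p)\times U$ with $F(x)=F(ux)=0$ is $O(p^{n-2}(|U|+p))$.*

*Proof of Lemma 2.* By Gauss's lemma, $F$ is irreducible in $k(t_3,\dots,t_n)[t_1,t_2]$. Over the algebraic closure of $k(t_3,\dots,t_n)$ it is then a product of distinct conjugate factors. These have the same Newton polygon, which must have dimension two. So $F$ is admissible as a polynomial in $t_1,t_2$.

The non-admissible polynomials of bounded degree are the constants, the products $f_0^2f_1$ with $f_0$ nonconstant, and the products $f_0f_1$ with $f_0$ nonconstant and with collinear exponents. They form a constructible set defined over $\mathbb Z$. Hence there is a nonzero $J\in\mathcal O_k[t_3,\dots,t_n]$ such that, for large $p$, the polynomial $F(t_1,t_2,z)$ is admissible for all $z\in\mathbb F_p^{n-2}$ with $J(z)\ne0$. Since $F$ and $J$ are coprime, they have $O(p^{n-2})$ common zeros in $T(\mathbb F_p)$.

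(a) For $a\in\mathbb Z_p^*$, the power $a^p$ is congruent modulo $p^2$ to the $(p-1)$-th root of unity which reduces to $a$. So the image of $\Gamma$ modulo $\mathfrak p^2$ contains the group $\tilde H$ of the points $(\xi,\eta,1,\dots,1)$, where $\xi,\eta$ are $(p-1)$-th roots of unity reducing into $H_1,H_2$. We have $|\tilde H|\ge(p-1)^2/I^2$.

Divide that image into cosets $\gamma\tilde H$. If $J(\gamma_3,\dots,\gamma_n)\not\equiv0\pmod{\mathfrak p}$, Theorem 2.1 applies to $F(\gamma_1x,\gamma_2y,\gamma_3,\dots,\gamma_n)$. It shows that the coset contains $O(p^{2/3})$ zeros of $F$ modulo $\mathfrak p^2$, which is a proportion $O(I^2p^{-4/3})$.

The zeros in the remaining cosets reduce to common zeros of $F$ and $J$. They make up a proportion $O(p^{n-2}/|H|)=O(I^np^{-2})$ of $\Gamma$.

(b) The $x$ with $J(x_3,\dots,x_n)=0$ contribute $O(p^{n-2}|U|)$ pairs. Otherwise, fix $z=(x_3,\dots,x_n)$ and put $f=F(t_1,t_2,z)$.

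Suppose that $f(t_1,t_2)$ and $f(u_1t_1,u_2t_2)$ have a common factor. Then $f_0(u_1t_1,u_2t_2)$ is proportional to $f_1$, for two absolutely irreducible factors $f_0,f_1$ of $f$. This prescribes $u^{\alpha-\beta}$ for all exponents $\alpha,\beta$ of $f_0$. These differences span a sublattice of $\mathbb Z^2$ of bounded index, so there are $O(1)$ such $u$, and each contributes $O(p)$ points.

Every other $u$ contributes $O(1)$ points, by Bézout's theorem. Summing over $z$ gives the claim. $\square$

*Proof of (ii).* Identify the characters $\omega$ of $H$ with characters of $\Gamma$, and expand $f_p=\sum_\omega c_p(\omega)\,\omega$. By Fourier inversion on $T(\mathbb F_p)$,
$$c_p(\omega)=\frac1{(p-1)^n}\sum_{\chi|_H=\omega}\ \sum_{y\in Y(\mathbb F_p)}\bar\chi(\varphi(y)).$$
The outer sum has at most $I^n$ terms, so Proposition 3.2 gives
$$c_p(1)=\frac1p+O(I^np^{-3/2}),\qquad c_p(\omega)=O(I^np^{-3/2})\quad(\omega\ne1).\tag{4.2}$$
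Note also that at most $d^n$ characters of $H$ satisfy $\omega^d=1$.

Put $\theta=2/(4n+5)$. Then $\theta>1/(\rho+1)$, $n\theta<1/2$ and $2\theta<1/3$. By Proposition 3.3(ii), infinitely many $p\in\mathcal P$ have $I\le p^\theta$. Let $p$ tend to infinity through them.

We may suppose that the given coset is $\gamma_1\Gamma^d$, for some fixed $d$. By (4.2), the mean of $f_p$ on it is
$$\sum_{\omega^d=1}c_p(\omega)\,\omega(\gamma_1)=\frac{1+o(1)}p .$$
So $f_p>0$ on a proportion $\gg1/p$ of the coset. By Lemma 2(a), $F\equiv0\pmod{\mathfrak p^2}$ only on a proportion $o(1/p)$ of it. By (4.1), for large $p$ some $\gamma$ in the coset has $\mathfrak p$ as a $\sigma$-prime. The same then holds for all elements of the coset congruent to $\gamma$ modulo $\mathfrak p^2$.

*Proof of (i).* By Proposition 3.3(i), we may shrink $\mathcal P$, keeping its lower density positive, so that $I$ is bounded on it. Let $\mathcal R$ be the set of $p\in\mathcal P$ with $\log N<p\le N^{1/5}$, and put
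$$L=\log\log N,\qquad W=\sum_{p\in\mathcal R}f_p .$$
By (4.2), $\mathbb E W\gg L$. We claim that
$$\mathbb E\,(W-\mathbb EW)^2\ll L.\tag{4.3}$$
(A second moment argument of this general kind is applied to finite covers in [BGM].)

The diagonal terms contribute $O(\sum1/p)=O(L)$. The other terms need not vanish, because the periods $p-1$ have common factors. For $d\mid p-1$ put
$$V_p(d)=\sum_{\omega\ne1,\ \omega^d=1}|c_p(\omega)|^2 .$$
A character of $\Gamma$ which occurs in both $f_p$ and $f_{p'}$ has order dividing $d=\gcd(p-1,p'-1)$. So the covariance of $f_p$ and $f_{p'}$ is at most $(V_p(d)V_{p'}(d))^{1/2}$ in absolute value, and it suffices to prove
$$\sum_{d\ge1}\Big(\sum_{p\in\mathcal R,\ d\mid p-1}V_p(d)^{1/2}\Big)^2\ll L.\tag{4.4}$$

We have two bounds:
$$V_p(d)\ll d^np^{-3},\qquad V_p(d)\ll p^{-2}+d^2p^{-3}.\tag{4.5}$$
The first follows from (4.2). For the second, let $U$ be the group of $d$-th powers in $H_1\times H_2\times\{1\}^{n-2}$, so that $|U|\gg p^2/d^2$. A character with $\omega^d=1$ is trivial on $U$. Viewing $f_p$ as a function on $H$, supported on $F=0$, we get from Lemma 2(b)
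$$V_p(d)\le\sum_{\omega|_U=1}|c_p(\omega)|^2=\frac1{|H||U|}\sum_{x\in H,\ u\in U}f_p(x)f_p(ux)\ll\frac1{p^2}\Big(1+\frac p{|U|}\Big),$$
as required.

In (4.4) write $p=jd+1$. For $p\ge d^{2n}$, the first bound in (4.5) gives $V_p(d)^{1/2}\ll(jd)^{-5/4}$. For $p<d^{2n}$, the second gives $V_p(d)^{1/2}\ll(jd)^{-1}+d^{-1/2}j^{-3/2}$. So the inner sum in (4.4) is
$$\ll\frac{\log 2d}{d}+\frac{w_d}{\sqrt d},\qquad\text{where }\ w_d=\sum_{j:\ jd+1\in\mathcal R}j^{-3/2}\ll1 .$$
The squares of the first terms have a bounded sum. For the second terms, $w_d^2\ll w_d$, and the Brun–Titchmarsh inequality gives
$$\sum_d\frac{w_d}d=\sum_{j\ge1}j^{-1/2}\sum_{p\in\mathcal R,\ j\mid p-1}\frac1{p-1}\ll\sum_{j\ge1}\frac{L+\log2j}{j^{1/2}\,\phi(j)}\ll L,$$
where $\phi$ is Euler's function. This proves (4.4), and hence (4.3).

It remains to pass to $\Gamma(N)$. If a bounded function factors through $\Gamma/\Gamma^Q$, its mean on $\Gamma(N)$ differs from its mean $\mathbb E$ by $O(Q/N)$. The expansion of $(W-\mathbb EW)^2$ has at most $N^{2/5}$ bounded terms, each with $Q\le N^{2/5}$. So its mean on $\Gamma(N)$ is also $O(L)$. By Chebyshev's inequality, $W\ge\frac12\mathbb EW$ outside a proportion $O(1/L)$ of $\Gamma(N)$.

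By Lemma 2(a), with $Q=p(p-1)$, the proportion of $\gamma\in\Gamma(N)$ such that $F(\gamma)\equiv0\pmod{\mathfrak p^2}$ for some $p\in\mathcal R$ is
$$\ll\sum_{p\in\mathcal R}\Big(p^{-4/3}+\frac{p^2}N\Big)\ll(\log N)^{-1/3}.$$
Each remaining $\gamma$ has $f_p(\gamma)>0$ for $\gg L$ primes $p\in\mathcal R$. By (4.1), all of these give $\sigma$-primes of $\gamma$. $\square$

## §5. Proofs of Theorems 1–4

The link with local solubility is a form of the sparsity theorem of [LS]. We include a proof.

**Proposition 5.1.** *Let $\pi:X\to T$ be a family and $D:F=0$ a prime divisor. Let $E'/k(D)$ be a finite Galois extension, with group $G$, over which all geometric components of the fibre above the generic point of $D$ are defined. Suppose that $\sigma\in G$ fixes no component of multiplicity one. Then one can choose $D^\circ$, a cover $D'\to D^\circ$ with function field $E'$, and $S$, so that $X_\gamma(k_{\mathfrak p})=\emptyset$ whenever $\mathfrak p$ is a $\sigma$-prime of $\gamma$.*

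*Proof.* Put $f=F\circ\pi$, and let $V\subset X$ be the scheme $f=0$. Let $V_0$ be its smooth locus. Partition the set $V\setminus V_0$, where $f=df=0$, into smooth locally closed subvarieties $\Sigma_j$. Let $\mathcal I_j$ be the ideal of $\Sigma_j$ in an open subset of $X$ in which $\Sigma_j$ is closed. The map $\mathcal I_j/\mathcal I_j^2\to\Omega_X|_{\Sigma_j}$ is injective, so $f\in\mathcal I_j^2$.

The generic fibre of $V_0\to D$ is smooth. Its geometric connected components correspond to the geometric components of multiplicity one of the fibre of $\pi$. They form a finite $G$-set $\Xi$, possibly empty. For $D^\circ$ small enough, $E'$ defines an étale Galois cover $D'\to D^\circ$, and the map $V_0\cap\pi^{-1}(D^\circ)\to D^\circ$ factors through the étale cover $D^*\to D^\circ$ associated with $\Xi$. Take $S$ so large that all these data and relations, and the properness of $\pi$, extend over $\mathcal O_S$.

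Let $\mathfrak p$ be a $\sigma$-prime of $\gamma$, and suppose that $x\in X_\gamma(k_{\mathfrak p})$. By properness $x$ is integral at $\mathfrak p$, and $v_{\mathfrak p}(f(x))=1$. So $x$ reduces to a point of $V$. It does not reduce into any $\Sigma_j$, for then $f(x)$ would lie in $\mathfrak p^2$.

Hence $x$ reduces into $V_0$, and the reduction of $\gamma$ lifts to a rational point of $D^*$. Its Frobenius therefore fixes an element of $\Xi$. Then so does $\sigma$, contrary to the assumption. $\square$

**Proposition 5.2.** *For each family $\pi$ there is $m\ge1$ with the following property. Let $\gamma_0\in\Gamma$, and suppose that the pull-back of $\pi$ by $\iota_{\gamma_0,m}$ has a fibre which is not pseudo-split above the generic point of a non-binomial prime divisor. Then:*

*(i) under ERH, the conclusion of Theorem 1 holds for the elements of $\Gamma(N)\cap\gamma_0\Gamma^m$;*

*(ii) if $\rho\ge2n+2$, then for every subgroup $\Gamma'$ of finite index, $\gamma_0\Gamma'$ contains a coset $C$ as in Theorem 2.*

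*Proof.* The fibres of $\pi$ are geometrically integral above a dense open set. So there are only finitely many non-binomial prime divisors $D$ above whose generic point the fibre is not pseudo-split. For each of them, choose a finite Galois extension $E_D/k(D)$ over which the geometric components of that fibre are defined, and let $Z_D$ be the normalization of $D$ in $E_D$. Proposition 3.1 applies to the geometric components $Y$ of the $Z_D$. Let $m$ be a common multiple of the numbers $m(Y)$.

Put $\iota=\iota_{\gamma_0,m}$. Since $\iota$ is finite and étale, the pull-back $\pi_1$ of $\pi$ is again a family. Its fibre above $\gamma$ is $X_{\gamma_0\gamma^m}$. Let $D_1$ be the divisor in the hypothesis. Being pseudo-split is preserved by field extensions, so $D=\iota(D_1)$ is one of the divisors just considered.

The compositum $E'=E_D\,k(D_1)$ is Galois over $k(D_1)$, and the geometric components of the fibre of $\pi_1$ are defined over it. By hypothesis, some $\sigma\in{\rm Gal}(E'/k(D_1))$ fixes no component of multiplicity one.

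Choose $D^\circ\subset D_1$, $D'$ and $S$ by Proposition 5.1. The variety $D'$ is birational to a component of the pull-back of $Z_D$ by $\iota$. So its geometric components satisfy (PB), and Theorem 4.1 applies.

For large $N$, every element of $\Gamma(N)\cap\gamma_0\Gamma^m$ has the form $\gamma_0\gamma^m$ with $\gamma\in\Gamma(2N)$. Hence Theorem 4.1(i) and Proposition 5.1 give (i). For (ii), take a coset $C'\subset\Gamma'$ as in Theorem 4.1(ii), and put $C=\{\gamma_0\gamma^m:\gamma\in C'\}$. $\square$

*Proof of Theorems 1 and 2.* By (NS), Proposition 5.2 applies to every $\gamma_0\in\Gamma$. Part (i), applied to representatives of the finite group $\Gamma/\Gamma^m$, gives Theorem 1. Part (ii) gives Theorem 2. $\square$

*Proof of Theorem 3.* We use the standard properties of residues, purity, and the equality ${\rm Br}(Z\times\mathbb A^1)={\rm Br}\,Z$ for smooth $Z$ in characteristic zero (see [CS]).

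A Severi–Brauer variety representing $b$ extends to a Severi–Brauer scheme over a dense open set $T^\circ\subset T$. By compactification and resolution of singularities, it extends further to a family $\pi:X\to T$. For $\gamma\in T^\circ(k)$, the condition $b(\gamma)=0$ implies $X_\gamma(k)\ne\emptyset$.

Only $O(N^{r-1})$ elements of $\Gamma(N)$ lie outside $T^\circ$. Indeed, choose $a_i\in\Gamma_i$ of infinite order. Then $\Gamma(N)$ meets $O(N^{r-n})$ cosets of $\prod a_i^{\mathbb Z}$, each time inside a product of $n$ sets of size $O(N)$. A nonzero polynomial has $O(N^{n-1})$ zeros on such a product.

Let $m_1$ be given by Proposition 5.2, let $e$ be the order of $b$, and put $m=m_1e$. Fix $\gamma_0$, and let $b_1$ and $X_1\to T$ be the pull-backs of $b$ and $\pi$ by $\iota_{\gamma_0,m_1}$.

Suppose first that $b_1$ has a nonzero residue $\chi$ along a prime divisor $D_1$. Then $D_1$ is not binomial, since $b$ is ramified along its image. Let $Z$ be a component of multiplicity one of the fibre of $X_1$ above the generic point of $D_1$. As $b_1$ vanishes in $k(X_1)$, the character $\chi$ vanishes over $k(Z)$. So $\chi$ is trivial on the stabilizers of the geometric components of $Z$.

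An element $\sigma$ with $\chi(\sigma)\ne0$ therefore fixes no geometric component of multiplicity one, and the fibre is not pseudo-split. Proposition 5.2 now gives (i). With $\Gamma'=\Gamma^m$ it also gives (ii), because cosets of finite index are Zariski-dense.

Suppose next that $b_1$ is unramified on $T$, so that $b_1\in{\rm Br}\,T$ by purity. In general, let $Z$ be smooth and let $\beta\in{\rm Br}(Z\times\mathbb G_m)$ be killed by $e$. Pulling back by the $e$-th power map on $\mathbb G_m$ multiplies the residue along $Z\times\{0\}$ by $e$. So the pull-back extends to $Z\times\mathbb A^1$, and comes from $Z$.

Applying this to each coordinate in turn, we see that $b(\gamma_0t^m)=b_1(t^e)$ is a constant class. Either this class is zero, or $b$ vanishes nowhere on $\gamma_0\Gamma^m$. $\square$

*Proof of Theorem 4.* Let $D$ be the divisor in the statement. Choose $m$ by Proposition 3.1 for the geometric components of $D$. For each representative $\gamma_0$ of $\Gamma/\Gamma^m$, let $D_1:F_1=0$ be a component of $\iota_{\gamma_0,m}^{-1}(D)$. It is not binomial, and its geometric components satisfy (PB).

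Since $\iota_{\gamma_0,m}$ is étale, $F(\gamma_0t^m)=F_1F_2$ with $F_2$ not divisible by $F_1$. Apply Theorem 4.1(i) to $F_1$, with $D'=D^\circ\subset D_1\setminus\{F_2=0\}$ and $\sigma=1$. For $S$ large enough, every $\sigma$-prime $\mathfrak p$ of $\gamma$ satisfies $v_{\mathfrak p}(F(\gamma_0\gamma^m))=1$. We conclude as in the proof of Proposition 5.2(i). $\square$
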